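\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}_\Gamma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RG}{\mathcal{R}_\Gamma}
\newcommand{\RGt}{\mathcal{R}_\Gamma^t}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ssupp}{\operatorname{sing\,supp}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
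\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Singularities from dynamic Radon data by two substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an object moves during a tomographic scan, the data are integrals
of its initial state over curves. Hahn and Quinto proved that, for
smoothly periodic motion under the Bolker Assumption, filtered
backprojection with a positive elliptic filter is an elliptic
pseudodifferential operator. We give a short proof of this theorem, for
every such filter, without the theory of Fourier integral operators. It
consists of two substitutions. The first turns the filter into one that
acts in the detector variable only. The second, made in coordinates
supplied by the Bolker Assumption, linearizes the phase both near the
diagonal and away from it. The same formulas give the principal symbol
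and the characterization of visible and added singularities for
non-periodic motion.
\end{abstract}

\section{Introduction}

An X-ray scanner records its projections one after another, so each
projection of a moving specimen shows a different state. If the motion
is known, all of them can be referred to the initial state $f$. The data
are then the values of a generalized Radon transform $\RG f$, which
integrates over curves. Edges of $f$ are commonly imaged by an operator
\[
  \cL=\RGt\,\cP\,\RG ,
\]
where $\cP$ is a pseudodifferential operator ($\Psi$DO) on the data space
and $\RGt$ is a backprojection. One needs to know whether $\cL f$ has the
same singularities as $f$.

Hahn and Quinto \cite{HQ} answered this question under the Bolker
Assumption. Their main theorem for smoothly periodic motion
\cite[Theorem 4.2]{HQ} says that $\cL$ is an elliptic $\Psi$DO whenever
$\cP$ is elliptic with positive symbol. For non-periodic motion they
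showed that artifacts can be added only along curves measured at the
start or the end of the scan \cite[Theorem 5.1]{HQ}.

Two methods are available for such results. The first goes back to
Guillemin and Sternberg \cite{GS} and treats $\RG$ as a Fourier integral
operator (FIO). It allows any filter, but it rests on H\"ormander's
composition theorem \cite{Ho71} and on the half-density symbol
calculation of Quinto \cite{Q80}. Limited data require, in addition, the
H\"ormander--Sato Lemma and the theorem on products of distributions, as
in the paradigm of Frikel and Quinto \cite{FQ15,FQ16}. This is the method
of \cite{HQ}; see \cite{Ra} for further results on the dynamic problem
and \cite{JR} for a recent survey.

The second method computes the kernel of $\cL$. It was used for
particular filters by Beylkin \cite{Be} and, for moving objects, by
Katsevich \cite{Ka08}. The argument closest to ours is that of Homan and
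Zhou \cite[Section 4]{HZ}, for $\cP=\mathrm{Id}$. They first use the
injectivity in the Bolker Assumption to show that the kernel is smooth
off the diagonal. They then use the immersion property to linearize the
phase near the diagonal, by Kuranishi's substitution.

In this article we shorten the second method and give it the generality
of the first. We use two observations.
\begin{enumerate}
\item The two halves of the Bolker Assumption together say that a certain
map is a coordinate system on the whole plane. In these coordinates
Kuranishi's substitution is valid for all pairs of points in a given
compact set, so the off-diagonal argument disappears
(Lemma \ref{lem:chart}).
\item A shear of the frequency variables absorbs any filter into the
backprojection and leaves a filter in the detector variable alone
(Lemma \ref{lem:filter}). After that, a sharp cutoff of the data merely
restricts the range of an ordinary integral.
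\end{enumerate}
We quote only the three textbook facts about $\Psi$DOs listed in Section
\ref{sec:psido}. No result of \cite{HQ} is used, and neither the FIO
calculus nor a stationary phase expansion is needed.

Several ingredients are classical. Besides Kuranishi's substitution,
Lemma \ref{lem:filter} is a form of the expansion of a $\Psi$DO on
oscillating functions \cite{Ho65}, and Lemma \ref{lem:decay} is
essentially \cite[Proposition 1.3.2]{Du}. We prove both. Local normal
forms resembling \eqref{eq:taylor} are familiar for oscillatory integrals
(e.g., \cite{Bo}). Explicit formulas were used for the static limited
angle problem in \cite{Ka97,FQ13}, and the rotation argument in the proof
of Theorem \ref{thm:main} is that of \cite{HQ}. Our contribution is the
global use of the coordinates and the resulting proof, which we have not
found elsewhere.

Section \ref{sec:basis} contains the model and the background. In Section
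\ref{sec:forward} we introduce the coordinates and describe the
singularities of the data. The main theorem is proved in Section
\ref{sec:periodic}, and non-periodic motion is treated in Section
\ref{sec:nonperiodic}. The appendix contains some wavefront set estimates
that are not needed for the main theorem.

\section{Mathematical basis}\label{sec:basis}

We write $\cD$ for test functions, $\cD'$ for distributions, and $\cE'$
for distributions of compact support. We put
$\jb{\eta}=(1+|\eta|^2)^{1/2}$. A dot denotes $\partial/\partial\vp$, and
$\equiv$ denotes equality up to an operator with smooth kernel.

\subsection{The model for a moving object}

The angle $\vp$ of the source also serves as time. It ranges over
$I=S^1=\R/2\pi\mathbb{Z}$ if the motion is \emph{smoothly periodic}, and
over $I=(-\epsilon,2\pi+\epsilon)$ otherwise. A motion model is a smooth
family $\Gamma_\vp$, $\vp\in I$, of diffeomorphisms of $\R^2$ with
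$\Gamma_0=\mathrm{Id}$. The object at time $\vp$ is $f\circ\Gamma_\vp$.
Let
\[
  H(\vp,x)=(\Gamma_\vp^{-1}x)\cdot(\cos\vp,\sin\vp),\qquad
  \cN(\vp,x)=\partial_xH(\vp,x).
\]
The covector $\cN$ never vanishes, and it is conormal to the integration
curves $C(\vp,s)=\{x: H(\vp,x)=s\}$. The forward operator and the
backprojection are
\[
  \RG f(\vp,s)=\int \mu(\vp,y)f(y)\,\delta(s-H(\vp,y))\md y,\qquad
  \RGt g(x)=\int_I\nu(\vp,x)\,g(\vp,H(\vp,x))\md\vp .
\]
Here $\mu>0$ and $\nu$ are arbitrary smooth weights, and $\nu$ vanishes
outside a compact set of angles. In \cite{HQ},
$\mu=|\det D\Gamma_\vp^{-1}|$, and $\nu=\mu$ in the periodic case. In the
non-periodic case $\nu=\psi(\vp)\mu$, where $\psi\in\cD(I)$ equals one on
$[0,2\pi]$.

The Fourier transform of $\RG f$ in $s$ is
\begin{equation}\label{eq:F}
  F(\vp,\sigma)=\big\langle f,\ \mu(\vp,\cdot)\,
  e^{-i\sigma H(\vp,\cdot)}\big\rangle .
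\end{equation}
For $f\in\cE'(\R^2)$ this function is smooth and of polynomial growth in
$\sigma$, locally uniformly in $\vp$. Indeed, $\RG f$ is a smooth function
of $\vp$ with values in $\cE'(\R)$. It can therefore be multiplied by any
bounded measurable $\chi(\vp)$ with compact support in $I$, and the product
lies in $\cE'(I\times\R)$. Since $\cN\ne0$, the transpose of $\RGt$ maps
$\cD(\R^2)$ to $\cD(I\times\R)$, so $\RGt$ acts on $\cD'(I\times\R)$. Thus,
for any $\Psi$DO $\cP$ on $I\times\R$,
\[
  \cL_\chi=\RGt\,\cP\,\chi\,\RG:\ \cE'(\R^2)\to\cD'(\R^2)
\]
is defined and weakly continuous. The reconstruction operators of
\cite{HQ} correspond to $\chi=1$ on $S^1$ and to the characteristic
function of $[0,2\pi]$.

\subsection{Microlocal analysis and pseudodifferential
operators}\label{sec:psido}

A smooth function $a(z,\eta)$ is a symbol of order $m$, written $a\in S^m$,
if $|\partial_z^\gamma\partial_\eta^k a|\le C_{\gamma,k}\jb{\eta}^{m-|k|}$
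locally uniformly in $z$. A covector $(x_0,\xi_0)$ is outside the wavefront
set $\WF(u)$ if $\widehat{\beta u}$ decreases rapidly in a conic
neighborhood of $\xi_0$ for some $\beta\in\cD$ with $\beta(x_0)\neq0$. We
use the following facts; see \cite[Section 18.1]{Ho3} and
\cite[Chapters 3 and 7]{GSj}.

\begin{enumerate}
\item[(P1)] The kernel of a $\Psi$DO of order $m$ is smooth off the
diagonal. In a coordinate patch the operator is $\equiv p(z,D)$ with
$p\in S^m$, and $p$ represents its principal symbol.
\item[(P2)] If $c(X,Y,\Xi)\in S^m$, then
$(2\pi)^{-2}\int_{\R^2} e^{i(X-Y)\cdot\Xi}c\md\Xi$ is the kernel of a
$\Psi$DO of order $m$ with principal symbol $c(X,X,\Xi)$. The class of
$\Psi$DOs is invariant under changes of coordinates, and so is the
principal symbol as a function on the cotangent bundle.
\item[(P3)] If $A$ is a $\Psi$DO and $u\in\cE'$, then
$\WF(Au)\subset\WF(u)$, and the two sets agree wherever $A$ is elliptic. If
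$\rho\notin\WF(u)$, then $Au$ is smooth for some $A$ that is elliptic at
$\rho$.
\end{enumerate}

\section{Microlocal analysis of the forward operator}\label{sec:forward}

\subsection{The Bolker Assumption as a coordinate system}

For $\sigma\neq0$ let
\[
  \rho(\vp,x,\sigma)=\big(\vp,H(\vp,x);\
  \sigma(\mathrm{d}s-\dot H(\vp,x)\md\vp)\big)\in T^*(I\times\R).
\]
The canonical relation $\cC$ of $\RG$ consists of the pairs
$\big(\rho(\vp,x,\sigma);\,x,\sigma\cN(\vp,x)\big)$. For us it is only a
notation for this correspondence of covectors.

\begin{definition}
The \emph{Bolker Assumption} holds if the projection of $\cC$ to
$T^*(I\times\R)$, that is, the map $\rho$, is an injective immersion.
\end{definition}

In the coordinates $(\vp,\sigma,s,-\tau/\sigma)$ of a covector
$(\vp,s;\tau\md\vp+\sigma\md s)$, the map $\rho$ reads
$(\vp,\sigma,x)\mapsto(\vp,\sigma,H,\dot H)$. So the Bolker Assumption says
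exactly that, for each $\vp$,
\[
  \Psi_\vp(x)=\big(H(\vp,x),\dot H(\vp,x)\big)
\]
is a diffeomorphism of $\R^2$ onto an open set. Its Jacobian is
$\IC(\vp,x)=\det(\cN,\dot\cN)\neq0$.

\begin{lemma}\label{lem:chart}
Let the Bolker Assumption hold, let $\vp_0\in I$, and let $K\subset\R^2$ be
compact. Write $X=\Psi_{\vp_0}(x)$ and $Y=\Psi_{\vp_0}(y)$. There are an
open interval $J\ni\vp_0$ and a smooth $\R^2$-valued function $G(\vp,X,Y)$
such that, for $\vp\in J$ and all $x,y\in K$,
\begin{equation}\label{eq:G}
  H(\vp,x)-H(\vp,y)=(X-Y)\cdot G(\vp,X,Y),\qquad
  G(\vp,X,X)\md X=\cN(\vp,x).
\end{equation}
Moreover, for all $X,Y$, the map $(\vp,\sigma)\mapsto\Xi=\sigma G$ is a
diffeomorphism of $J\times(\R\setminus0)$ onto an open cone.
\end{lemma}

\begin{proof}
Let $t=\vp-\vp_0$. By the definition of $X$, Taylor's formula in $t$ reads
\begin{equation}\label{eq:taylor}
  H(\vp,x)=X_1+tX_2+t^2r(t,X)
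\end{equation}
with $r$ smooth. Multiply $r$ by a function in $\cD(\Psi_{\vp_0}(\R^2))$
that equals one near $\Psi_{\vp_0}(K)$. Then $r$ is defined for all
$X\in\R^2$, and \eqref{eq:taylor} still holds near $K$. Hence
\[
  G=(1,t)+t^2\int_0^1\nabla_Xr\big(t,Y+\lambda(X-Y)\big)\md\lambda
\]
satisfies \eqref{eq:G}. We have $G=(1,t)+O(t^2)$ and $\dot G=(0,1)+O(t)$,
uniformly in $X$ and $Y$. So $G_1\ge\frac12$ and $\det(G,\dot G)\ge\frac12$
on a short interval $J$, and there $G_2/G_1$ has positive derivative.
Therefore $\Xi_2/\Xi_1$ determines $\vp$, and then $\Xi_1$ determines
$\sigma$. The Jacobian has modulus $|\sigma|\det(G,\dot G)\ne0$.
\end{proof}

Note that $x$ and $y$ need not be close to each other.

\subsection{Visible singularities}

The singularities of the data are described by the following result
\cite[Theorem 3.5]{HQ}. We prove it in Appendix \ref{app:forward}; it is
not used elsewhere.

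\begin{theorem}\label{thm:forward}
For $f\in\cE'(\R^2)$ one has $\WF(\RG f)\subset\cC\circ\WF(f)$. Under the
Bolker Assumption the two sets are equal.
\end{theorem}

Accordingly, the covectors visible from a set $A$ of angles are those in
\[
  \cV_A=\{(x,\sigma\cN(\vp,x)):\ x\in\R^2,\ \vp\in A,\ \sigma\ne0\}.
\]

\section{The reconstruction operator for smoothly periodic
motion}\label{sec:periodic}

Throughout, $\cP$ is a $\Psi$DO of order $m$ on $I\times\R$ with principal
symbol $p$. Periodicity is not used until Section \ref{sec:main}.

\subsection{Filtering and backprojection}

Let $\hat g(\vp,\sigma)=\int e^{-i\sigma s}g(\vp,s)\md s$, and let $J$ be an
open interval whose closure is a compact interval in $I$.

\begin{lemma}\label{lem:filter}
There is a symbol $b(\vp,x,\sigma)\in S^m$, equal to
$\nu(\vp,x)\,p(\rho(\vp,x,\sigma))$ modulo $S^{m-1}$, such that for
$g\in\cE'(J\times\R)$
\begin{equation}\label{eq:filter}
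  \RGt\cP g(x)\equiv\frac1{2\pi}\iint
  e^{i\sigma H(\vp,x)}\,b(\vp,x,\sigma)\,\hat g(\vp,\sigma)\md\sigma\md\vp .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff that equals one near $\bar J$ and is supported in a
slightly longer interval. By (P1) we may replace $\cP$ by
$\zeta\,p(\cdot,D)$. For $g\in\cD(J\times\R)$, the left side of
\eqref{eq:filter} becomes
\[
  \frac1{(2\pi)^2}\int e^{i\tau(\alpha-\vp)+i\sigma H(\alpha,x)}\,
  \zeta(\alpha)\,\nu(\alpha,x)\,p\big(\alpha,H(\alpha,x);\tau,\sigma\big)\,
  \hat g(\vp,\sigma)\md\vp\md\tau\md\sigma\md\alpha .
\]
Write $H(\alpha,x)=H(\vp,x)+(\alpha-\vp)\,h(\alpha,\vp,x)$, where $h$ is
smooth and equals $\dot H$ at $\alpha=\vp$. Replacing $\tau$ by
$\tau-\sigma h$ gives \eqref{eq:filter} with
\[
  b=\frac1{2\pi}\iint e^{i\tau(\alpha-\vp)}q\md\alpha\md\tau,\qquad
  q=\zeta(\alpha)\,\nu(\alpha,x)\,
  p\big(\alpha,H(\alpha,x);\tau-\sigma h,\sigma\big).
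\]
The function $q$ is a symbol of order $m$ in $(\tau,\sigma)$, because the
shear and its inverse are locally bounded.

Let $q_0=q|_{\tau=0}$. By Fourier inversion, $q_0$ contributes
$q_0|_{\alpha=\vp}=\nu\,p(\rho)$ to $b$. The mean value theorem in $\tau$
and the inequalities
$\jb\sigma\le\jb{(\tau,\sigma)}\le\jb\tau\jb\sigma$ give
\[
  \big|\partial_{\alpha,\vp,x}^\gamma\partial_\sigma^k(q-q_0)\big|
  \le C_{\gamma,k}\,\jb\tau^{1+|m-1-k|}\,\jb\sigma^{m-1-k}.
\]
The exponent of $\jb\tau$ does not depend on $\gamma$, so integration by
parts in $\alpha$ gains any power of $\jb\tau^{-1}$. Hence $q-q_0$
contributes an element of $S^{m-1}$.

To justify the order of integration, first cut $p$ off to a large ball in
$(\tau,\sigma)$. The estimates are uniform as the ball grows, so dominated
convergence applies. Finally, test \eqref{eq:filter} against
$\beta\in\cD(\R^2)$. Since $\cN\ne0$, the integral
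$\int e^{i\sigma H}b\beta\md x$ and its $\vp$-derivatives decrease rapidly
in $\sigma$. Both sides are thus pairings of $g$ with a smooth function,
and the identity extends to $g\in\cE'(J\times\R)$.
\end{proof}

Taking $g=\chi\RG f$, with $\chi$ bounded and compactly supported in $J$,
we obtain
\begin{equation}\label{eq:L}
  \cL_\chi f(x)\equiv\frac1{2\pi}\iint e^{i\sigma H(\vp,x)}\,
  b(\vp,x,\sigma)\,\chi(\vp)\,F(\vp,\sigma)\md\sigma\md\vp .
\end{equation}
The error is still smoothing: composing a smooth kernel $S(x;\vp,s)$ with
$\chi\RG$ gives the smooth kernel
$\int S(x;\vp,H(\vp,y))\chi(\vp)\mu(\vp,y)\md\vp$.

\begin{proposition}\label{prop:psido}
Let the Bolker Assumption hold and let $\chi\in\cD(I)$. Then $\cL_\chi$ is
a $\Psi$DO of order $m-1$. Its principal symbol is the finite sum
\begin{equation}\label{eq:symbol}
  \ell_\chi(x,\xi)=2\pi\sum_{(\vp,\sigma):\ \sigma\cN(\vp,x)=\xi}
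  \frac{\chi(\vp)\,\mu(\vp,x)\,\nu(\vp,x)\,p(\rho(\vp,x,\sigma))}
  {|\sigma|\,|\IC(\vp,x)|}.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $\kappa\cL_\chi\kappa$ for $\kappa\in\cD(\R^2)$. Both
$\cL_\chi$ and $\ell_\chi$ are linear in $\chi$. By a partition of unity we
may therefore assume that $\chi$ is supported in an interval $J$ given by
Lemma \ref{lem:chart} for $K=\supp\kappa$. By \eqref{eq:F} and
\eqref{eq:L}, the kernel of $\kappa\cL_\chi\kappa$ is, up to a smooth
function,
\[
  \frac1{2\pi}\iint e^{i\sigma(H(\vp,x)-H(\vp,y))}\,a\md\sigma\md\vp,\qquad
  a=\kappa(x)\kappa(y)\chi(\vp)\,b(\vp,x,\sigma)\,\mu(\vp,y).
\]
Bounded $\sigma$ contribute a smooth function, so we may assume $a=0$ for
$|\sigma|\le1$.

Now pass to the coordinates $X,Y$ and substitute $\Xi=\sigma G(\vp,X,Y)$.
(As before, this is done with a cutoff to large $|\sigma|$, which is then
removed.) By \eqref{eq:G}, the kernel with respect to $\mathrm{d}Y$ becomes
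\[
  \frac1{(2\pi)^2}\int e^{i(X-Y)\cdot\Xi}\,c(X,Y,\Xi)\md\Xi,\qquad
  c=\frac{2\pi\,a}{|\sigma|\,\det(G,\dot G)\,|\IC(\vp_0,y)|}.
\]
Here $\vp$ and $\sigma$ are smooth functions of $(X,Y,\Xi)$, homogeneous in
$\Xi$ of degrees $0$ and $1$, and $|\sigma|$ is comparable to $|\Xi|$.
Since $\chi$ has compact support in $J$, $c$ extends smoothly by zero
outside the cone. So $c\in S^{m-1}$, and by (P2) the operator is a
$\Psi$DO with principal symbol $c(X,X,\Xi)$.

For $X=Y$, \eqref{eq:G} gives $\Xi\md X=\sigma\cN(\vp,x)$, and the chain
rule gives $\det(G,\dot G)\,\IC(\vp_0,x)=\IC(\vp,x)$. Thus $c(X,X,\Xi)$ is
$\kappa^2\ell_\chi$ modulo $S^{m-2}$, where the sum has at most one term
with $\vp\in J$.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}[{\cite[Theorem 4.2]{HQ}}]\label{thm:main}
Let the motion be smoothly periodic, let the Bolker Assumption hold, and
let $\nu>0$. Let $\cP$ be elliptic with positive symbol. More generally, it
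is enough that, locally uniformly in $x$,
\begin{equation}\label{eq:positive}
  \operatorname{Re}p(\rho(\vp,x,\sigma))\ge c\,|\sigma|^m
  \quad\text{for some $c>0$, all $\vp$, and all large $|\sigma|$.}
\end{equation}
Then $\cL=\RGt\cP\RG$ is an elliptic $\Psi$DO of order $m-1$, and
\[
  \WF(\cL f)=\WF(f)\qquad\text{for all } f\in\cE'(\R^2).
\]
\end{theorem}

\begin{proof}
As $S^1$ is compact, Proposition \ref{prop:psido} applies with $\chi=1$.
For fixed $x$, the unit vector $\cN/|\cN|$ turns with angular velocity
$\IC/|\cN|^2\neq0$. Being periodic, it passes through every direction, so
the sum \eqref{eq:symbol} is never empty. For $x$ in a compact set,
$|\sigma|$ is comparable to $|\xi|$, and $\mu\nu/|\IC|$ has a positive lower
bound. By \eqref{eq:positive}, every term then has real part at least
$c'|\xi|^{m-1}$ for large $|\xi|$. Hence $\cL$ is elliptic, and (P3) gives
the equality of the wavefront sets.
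\end{proof}

\begin{remark}
Condition \eqref{eq:positive} holds for the Lambda filter $-\partial_s^2$.
The standard filter $\sqrt{-\partial_s^2}$ is not a $\Psi$DO on
$I\times\R$, but it satisfies \eqref{eq:filter} with $b=\nu|\sigma|$, cut
off smoothly near $\sigma=0$. From \eqref{eq:L} on, the filter enters only
through $b$. So the results of this section and the next hold for this
filter as well, with $p=|\sigma|$.
\end{remark}

\begin{example}
Take $\cP=\mathrm{Id}$ and $\mu=\nu=1$. Without motion, $\IC=1$ and
\eqref{eq:symbol} has two terms, which gives the classical symbol
$4\pi/|\xi|$. For an object rotating against the source at the same speed,
$H=x\cdot(\cos2\vp,\sin2\vp)$. Then $\IC=2$, there are four terms, and the
symbol is again $4\pi/|\xi|$.
\end{example}

\section{Non-periodic motion and added artifacts}\label{sec:nonperiodic}

Now let $I=(-\epsilon,2\pi+\epsilon)$, and write $\cL_{[0,2\pi]}$ for
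$\cL_\chi$ when $\chi$ is the characteristic function of $[0,2\pi]$. As in
\cite[Section 5]{HQ}, the Bolker Assumption is in force throughout this
section.

\subsection{Characterization of artifacts}

For $f\in\cE'(\R^2)$ and $\vp\in I$, let
\[
  \cA_\vp(f)=\big\{(x,\sigma\cN(\vp,x)):\ (y,\sigma\cN(\vp,y))\in\WF(f)
  \text{ for some $y\in C(\vp,H(\vp,x))$}\big\}.
\]
This set is obtained by spreading each singularity seen from the angle
$\vp$ along its integration curve. The next lemma follows from
\eqref{eq:L} by integration by parts; the details are in Appendix
\ref{app:angle}.

\begin{lemma}\label{lem:angle}
If $(x_0,\xi_0)\notin\cA_{\vp_0}(f)$, then $\vp_0$ has a neighborhood $J$
such that $(x_0,\xi_0)\notin\WF(\cL_\chi f)$ for every bounded measurable
$\chi$ with compact support in $J$.
\end{lemma}

\begin{theorem}\label{thm:artifacts}
Let $\cP$ be any $\Psi$DO, let $f\in\cE'(\R^2)$, and let $\chi$ be bounded
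and measurable with compact support in $I$. Then
\begin{equation}\label{eq:artifacts}
  \WF(\cL_\chi f)\subset\big(\WF(f)\cap\cV_{\supp\chi}\big)\ \cup
  \bigcup_{\vp\in\ssupp\chi}\cA_\vp(f).
\end{equation}
In particular, we recover \cite[Theorem 5.1]{HQ}:
\[
  \WF(\cL_{[0,2\pi]}f)\subset\big(\WF(f)\cap\cV_{[0,2\pi]}\big)
  \cup\cA_0(f)\cup\cA_{2\pi}(f).
\]
\end{theorem}

\begin{proof}
Let $(x_0,\xi_0)$ lie outside the right side of \eqref{eq:artifacts}. By a
partition of unity, it suffices to show that
$(x_0,\xi_0)\notin\WF(\cL_{\zeta\chi}f)$ for smooth $\zeta$ supported close
to a given $\vp_0\in\supp\chi$. If $(x_0,\xi_0)\notin\cA_{\vp_0}(f)$, this
is Lemma \ref{lem:angle}. Otherwise
$(x_0,\xi_0)\in\cA_{\vp_0}(f)\subset\cV_{\supp\chi}$, so $\chi$ is smooth
near $\vp_0$ and $(x_0,\xi_0)\notin\WF(f)$. Then $\cL_{\zeta\chi}$ is a
$\Psi$DO by Proposition \ref{prop:psido}, and (P3) applies.
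\end{proof}

For the static line transform, artifacts from data sets that also depend on
$s$ are analyzed in \cite{BFJQ}.

\subsection{Recovery of the visible singularities}

\begin{theorem}[{\cite[Theorem 5.3]{HQ}}]\label{thm:recovery}
Let $\cP$ be elliptic and let $\nu>0$ for $\vp\in[0,2\pi]$. Assume that
each nonzero covector $(x,\xi)$ is a multiple of $\cN(\vp,x)$ for at most
one $\vp\in I$. Then, for $f\in\cE'(\R^2)$,
\[
  \WF(\cL_{[0,2\pi]}f)\cap\cV_{(0,2\pi)}=\WF(f)\cap\cV_{(0,2\pi)}.
\]
\end{theorem}

\begin{proof}
Let $\xi_0=\sigma_0\cN(\vp_0,x_0)$ with $\vp_0\in(0,2\pi)$. Choose
$\zeta\in\cD((0,2\pi))$ equal to one near $\vp_0$, and write
$\cL_{[0,2\pi]}=\cL_\zeta+\cL_\omega$ with $\omega=1_{[0,2\pi]}-\zeta$. By
uniqueness, $(x_0,\xi_0)\notin\cV_{\supp\omega}$, so
$(x_0,\xi_0)\notin\WF(\cL_\omega f)$ by \eqref{eq:artifacts}. Since
$\IC\neq0$, the equation $\sigma\cN(\vp,x)=\xi$ has a solution with $\vp$
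near $\vp_0$ for all $(x,\xi)$ near $(x_0,\xi_0)$. By uniqueness, it gives
the only term of $\ell_\zeta$. So $\cL_\zeta$ is elliptic at $(x_0,\xi_0)$,
and (P3) finishes the proof.
\end{proof}

\section{Conclusion and outlook}

The main theorem of \cite{HQ} follows from the substitutions
$\tau\mapsto\tau-\sigma h$ and $\Xi=\sigma G$. The first needs no condition
on the motion. The second uses the Bolker Assumption only as the statement
that $(H,\dot H)$ is a coordinate system. The resulting symbol
\eqref{eq:symbol} shows how the motion weights each visible singularity,
through the factor $1/|\IC|$.

We have located the possible artifacts but have not measured their
strength. In the coordinates of Lemma \ref{lem:chart}, the end of the scan
at $\vp_0$ corresponds to the line $\Xi_2=0$ for all $X$ and $Y$, just as
in static limited angle tomography. This may help to carry quantitative
results from the static case over to moving objects.

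\appendix
\section{Appendix}

\subsection{Two decay estimates}

Let $B\subset I$ and $U\subset\R^2$ be compact, and let $a(\vp,x,\sigma)$
be a symbol that vanishes for $x\notin U$. Put
\[
  T_a(\vp,\sigma,\eta)=\int e^{i(\sigma H(\vp,x)-x\cdot\eta)}\,a\md x .
\]

\begin{lemma}\label{lem:ibp}
Let $\Lambda\subset\R\times\R^2$ be a closed cone such that
$\sigma\cN(\vp,x)\ne\eta$ for $(\sigma,\eta)\in\Lambda\setminus0$ and
$(\vp,x)\in B\times U$. Then $T_a$ decreases rapidly in
$(\sigma,\eta)\in\Lambda$, uniformly for $\vp\in B$.
\end{lemma}

\begin{proof}
By homogeneity and compactness, the $x$-gradient of the phase has length at
least $c(|\sigma|+|\eta|)$. Its higher derivatives are $O(|\sigma|)$.
Integrate by parts in $x$ repeatedly.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $f\in\cE'(\R^2)$, fix a sign $\pm$, and suppose that
$(y,\pm\cN(\vp,y))\notin\WF(f)$ for all $y$ and all $\vp\in B$. Then, for
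smooth $a(\vp,y)$, the pairing
$\langle f,a(\vp,\cdot)e^{-i\sigma H(\vp,\cdot)}\rangle$ decreases rapidly
as $\sigma\to\pm\infty$, uniformly for $\vp\in B$.
\end{lemma}

\begin{proof}
Take the sign $+$; the other case is symmetric. By compactness and a
partition of unity, we may assume that $a$ vanishes for $y\notin U$, and
that $\hat f$ decreases rapidly in an open cone $W$ containing
$\cN(B\times U)$. The pairing equals
$(2\pi)^{-2}\int\hat f(\eta)\,\overline{T_{\bar a}}\md\eta$. Let
$0<c<\min_{B\times U}|\cN|$ and $\sigma\ge0$. Where $\eta\notin W$ or
$|\eta|\le c\sigma$, Lemma \ref{lem:ibp} applies and $\hat f$ has
polynomial growth. In the remaining region $T_{\bar a}$ is bounded, and
$\hat f(\eta)$ decreases rapidly in $\sigma+|\eta|$.
\end{proof}

\subsection{The non-periodic case: proof of Lemma
\ref{lem:angle}}\label{app:angle}

Let $B$, $U$ and $W$ be small closed neighborhoods of $\vp_0$, $x_0$ and
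$\xi_0$, with $B,U$ compact and $W$ conic. They will be chosen
independently of $\chi$, and $J$ will be the interior of $B$. Let $\beta$
be a cutoff at $x_0$ supported in $U$. By \eqref{eq:L}, up to a rapidly
decreasing function,
\begin{equation}\label{eq:FT}
  \widehat{\beta\cL_\chi f}(\eta)=\frac1{2\pi}\iint\chi(\vp)\,
  T_{\beta b}(\vp,\sigma,\eta)\,F(\vp,\sigma)\md\sigma\md\vp .
\end{equation}
If $\xi_0$ is not a multiple of $\cN(\vp_0,x_0)$, Lemma \ref{lem:ibp}
applies with $\Lambda=\R\times W$. Since $F$ has polynomial growth,
\eqref{eq:FT} decreases rapidly in $W$.

Otherwise $\xi_0=\sigma_0\cN(\vp_0,x_0)$, and by symmetry we may take
$\sigma_0>0$. Let $s_0=H(\vp_0,x_0)$. The hypothesis says that
$(y,\cN(\vp_0,y))\notin\WF(f)$ for all $y\in C(\vp_0,s_0)$. Since $\WF(f)$
is closed and $\supp f$ is compact, there is a $\gamma>0$ such that, for
small $B$,
\[
  (y,\cN(\vp,y))\notin\WF(f)\qquad\text{if $\vp\in B$ and }
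  |H(\vp_0,y)-s_0|\le2\gamma .
\]
Using a smooth cutoff, write $f=f_1+f_2$, where
$|H(\vp_0,\cdot)-s_0|\le2\gamma$ on $\supp f_1$ and
$|H(\vp_0,\cdot)-s_0|\ge\gamma$ on $\supp f_2$.

For small $B$ and $U$ we have $|H(\vp,x)-H(\vp,y)|\ge\gamma/2$ on
$B\times U\times\supp f_2$. Integration by parts in $\sigma$ shows that
$\int e^{i\sigma(H(\vp,x)-H(\vp,y))}b\md\sigma$ is smooth near this set.
So $\beta\cL_\chi f_2$ is smooth by \eqref{eq:F} and \eqref{eq:L}.

It remains to estimate \eqref{eq:FT} for $f_1$ and $\eta\in W$. Let
$0<c<1/\max_{B\times U}|\cN|$. Lemma \ref{lem:ibp} applies on the cone
$\{\eta\in W,\ \sigma\le c|\eta|\}$. Indeed, $\sigma\cN$ points away from
$W$ when $\sigma<0$, and it is shorter than $\eta\neq0$ when
$0\le\sigma\le c|\eta|$. Where $\sigma>c|\eta|$, the factor $T_{\beta b}$
has polynomial growth, and $F$ decreases rapidly in $\sigma+|\eta|$ by
Lemma \ref{lem:decay}. Hence \eqref{eq:FT} decreases rapidly in $W$. \qed

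\subsection{The forward operator: proof of Theorem
\ref{thm:forward}}\label{app:forward}

Let $\rho_0=(\vp_0,s_0;\tau_0\md\vp+\sigma_0\md s)$ be a nonzero covector
outside $\cC\circ\WF(f)$. By a partition of unity, we may assume that $f$ is
supported close to a point $y_0$. For a cutoff $\kappa$ at $(\vp_0,s_0)$
with small support, the Fourier transform of $\kappa\RG f$ at
$(\tau,\sigma)$ is
\[
  \Big\langle f(y),\ \int e^{-i(\tau\vp+\sigma H(\vp,y))}\,
  \kappa(\vp,H(\vp,y))\,\mu(\vp,y)\md\vp\Big\rangle .
\]
If $H(\vp_0,y_0)\ne s_0$, this vanishes. If
$\tau_0+\sigma_0\dot H(\vp_0,y_0)\ne0$, integration by parts in $\vp$ shows
that it decreases rapidly in a cone around $(\tau_0,\sigma_0)$. In the
remaining case $\sigma_0\neq0$ and $\rho_0=\rho(\vp_0,y_0,\sigma_0)$, so
$(y_0,\sigma_0\cN(\vp_0,y_0))\notin\WF(f)$. Then Lemma \ref{lem:decay} gives
the same decay. Thus $\rho_0\notin\WF(\RG f)$.

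Conversely, let the Bolker Assumption hold, and suppose that
$\rho_0=\rho(\vp_0,x_0,\sigma_0)\notin\WF(\RG f)$. Take $J$ from Lemma
\ref{lem:chart}, with $K$ a neighborhood of $x_0$. Take $\chi\in\cD(J)$
equal to one near $\vp_0$, and let $\nu=\chi$. By (P3) there is a $\cP$,
elliptic at $\rho_0$, for which $\cP\chi\RG f$ is smooth. Then $\cL_\chi f$
is smooth. Near $(x_0,\sigma_0\cN(\vp_0,x_0))$ the symbol \eqref{eq:symbol}
consists of a single elliptic term. By (P3), this covector is not in
$\WF(f)$. \qed

\end{document}
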